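\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Wd}{\mathrm{Weld}}
\newcommand{\Md}{\mathcal{M}^{\mathrm{disk}}_2}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\crit}{\frac{\gamma^2}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Conformal welding of quantum triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We conformally weld quantum triangles of arbitrary positive weights according to an arbitrary triangulation of a compact oriented surface. We prove that, given the conformal structure and the interfaces, the resulting field is the Liouville field. There is no restriction for closed surfaces. For bordered surfaces we exclude only boundary vertices of total weight exactly $\gamma^2/2$. For two triangles we identify the cross-ratio density and the interface, a chordal SLE with four force points weighted by conformal derivatives. For thick triangles in any topology, we express the joint law of the moduli and the interfaces through chordal, radial and whole-plane SLE and Gaussian determinants. The main tool is a locality principle, which transfers Markov properties between weldings that share a local configuration.
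\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When two Liouville quantum gravity (LQG) surfaces are glued by boundary length, the interface is typically a Schramm-Loewner evolution (SLE) independent of the glued surface. This was discovered by Sheffield~\cite{She16}, and extended to wedges of all weights in~\cite{DMS14} and to two-pointed disks in~\cite{AHS20}. Ang, Sun and Yu~\cite{ASY22} introduced quantum triangles. Their main theorem says that a triangle welded to a two-pointed disk is again a triangle.

In~\cite[Section 1.5]{ASY22} they also propose to weld quantum triangles along any triangulation of any surface. They announce that the field should be a Liouville field given the conformal structure, and they pose the problem of understanding the moduli and the interfaces. The later results known to us treat particular patterns, mostly under constraints on the weights~\cite{SY23,AY24,DHTY26}. In this paper we treat all patterns at once.

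We define the welding in Section~\ref{s:def} and state the main result, Theorem~\ref{t:main}, in Section~\ref{s:field}. Sections~\ref{s:two} and~\ref{s:top} describe the moduli and interfaces. Section~\ref{s:related} discusses earlier work and what remains open.

\subsection{Definition of quantum triangulations}\label{s:def}

Fix $\gamma\in(0,2)$, and let $\kappa=\gamma^2$ and $Q=\frac\gamma2+\frac2\gamma$. We set
\[
\alpha(W)=Q-\frac{W}{2\gamma},\qquad \beta(W)=\gamma+\frac{2-W}{\gamma},\qquad \sh(W)=\frac{(W-2)(W+2-\kappa)}{4\kappa}.
\]
Thus $\sh(W)=1-\Delta_{\beta(W)}$, where $\Delta_\beta=\frac\beta2(Q-\frac\beta2)$. We use probabilistic language for $\sigma$-finite measures, and $c\in(0,\infty)$ denotes a constant that may change from line to line.

The two-pointed quantum disk $\Md(W)$ is simply connected if $W\ge\crit$. If $W<\crit$ it is called \emph{thin}, and is a Poissonian string of \emph{beads} of weight $\gamma^2-W$. The quantum triangle $\QT(W_1,W_2,W_3)$ has a \emph{core}, which is a disk carrying the Liouville field with boundary insertions $\beta(W_i\vee(\gamma^2-W_i))$. At each corner with $W_i<\crit$, an independent \emph{arm} sampled from $\Md(W_i)$ is attached. Corners of weight $\crit$ are defined by a limit; see~\cite[Section 2]{ASY22}.

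A \emph{pattern} $G$ is a finite collection of oriented triangles with positive weights at their corners, together with a set of disjoint pairs of sides. These pairs are the \emph{edges}, and the other sides are \emph{free}. The two sides of an edge may belong to the same triangle. Gluing the pairs compatibly with the orientations gives a compact surface $S_G$. The weight $W_v$ of a vertex $v$ of $S_G$ is the sum of the weights of its corners. Let $D_e$ be the difference of the quantum lengths of the two sides of $e$, and set
\begin{equation}\label{e:weld}
\Wd(G)=\prod_{e}\delta(D_e)\ \prod_{T}\QT(W_1^T,W_2^T,W_3^T).
\end{equation}
This is the usual integral over interface lengths; see Section~\ref{s:delta}. For a sample of $\Wd(G)$, let $X$ be the space obtained by identifying the two sides of each edge by quantum length, and let $\Gamma\subset X$ be the image of all the sides.

Arms can join the boundary to itself, so $X$ need not be a surface. A point $p\in X$ is a \emph{pinch point} if all its preimages are cut points of their triangles. Its weight $W_p$ is the sum, over these preimages, of the weight of the corresponding arm. The \emph{body} $\Sigma$ is the closure of the union of those components of $X\setminus\{\text{pinch points}\}$ which meet a core.

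By Lemma~\ref{l:classes}, pinch points occur only if some sequence of adjacent corners of total weight less than $\crit$ leads from a free side to a free side. In particular $\Sigma=X$ if $S_G$ is closed, however small the weights are.

\subsection{The field of a quantum triangulation}\label{s:field}

\begin{theorem}\label{t:main}
Let $G$ be a pattern with no boundary vertex of weight $\crit$.
\begin{enumerate}[(i)]
\item For almost every sample of $\Wd(G)$, the body $\Sigma$ is a compact surface containing finitely many pinch points. It has a unique conformal structure extending those of the triangles, and their fields extend to a field $\phi$ on $\Sigma$. If there are no pinch points, then $\Sigma$ is homeomorphic to $S_G$.
\item Let $\xi$ be the sample with $\phi$ forgotten. It consists of the Riemann surface $\Sigma$ with its marked points and interfaces, and of the decorated quantum surfaces in $X\setminus\Sigma$, if any. There is a $\sigma$-finite measure $\sm_G$ such that
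\begin{equation}\label{e:main}
\Wd(G)=\sm_G(d\xi)\,\LF_\Sigma(d\phi).
\end{equation}
Here $\LF_\Sigma$ is the Liouville field with insertions $\alpha(W_v)$ at the interior vertices, $\beta(W_v)$ at the boundary vertices, and $\beta(\gamma^2-W_p)$ at the pinch points in $\Sigma$.
\end{enumerate}
\end{theorem}

So the field and the interfaces are independent given the marked Riemann surface. For example, two triangles of any weights glued into a three-pointed sphere give the three-point Liouville field with an independent curve through the three points. Gluing together the two sides at the first corner of $\QT(W_1,W_2,W_3)$ gives a Liouville disk with an independent radial curve whenever $W_2+W_3>\crit$. The main theorem of~\cite{AY24} gives this when $W_2+W_3=W_1+2$ and $W_1\neq\crit$.

The proof does not proceed edge by edge, since partly glued surfaces can be badly pinched. We show that a neighborhood of any point of $X$ also occurs in a welding of two-pointed disks. The rest of the surface influences this neighborhood only through data that are unchanged when the field inside it is resampled. This gives the Markov property of $\phi$ in small disks, and we show that this property characterizes $\LF_\Sigma$.

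\subsection{Conformal welding of two quantum triangles}\label{s:two}

Weld $\QT(W_1^-,W_2^-,W_3^-)$ on the left to $\QT(W_1^+,W_2^+,W_3^+)$ on the right, along the sides joining their first two corners. Put
\[
W_i=W_i^-+W_i^+\quad(i=1,2),\qquad \rho_\pm=W_1^\pm-W_2^\pm,\qquad a_\pm=\sh(W_3^\pm)-\sh(\rho_\pm+2).
\]
After a reflection exchanging the ends of the interface, we may assume $\rho_+\ge0$. For $x>0$ and a curve $\eta$ from $0$ to $\infty$ in $\bbH$, let $\psi_-$ and $\psi_+$ map the components of $\bbH\setminus\eta$ adjacent to $-x$ and to $1$ conformally onto $\bbH$. They send the first and last boundary points visited by $\eta$ to $0$ and $\infty$, and $\psi_-(-x)=-1$, $\psi_+(1)=1$. With force points at $0^-,-x;0^+,1$, define
\[
\sm_x(d\eta)=x^{\frac{\rho_-(W_2-2)}{2\kappa}}(1+x)^{\frac{\rho_-\rho_+}{2\kappa}}\,\psi_-'(-x)^{a_-}\psi_+'(1)^{a_+}\,\SLE_\kappa(W_2^--2,\rho_-;W_2^+-2,\rho_+)(d\eta).
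\]

\begin{theorem}\label{t:two}
Suppose $W_3^\pm>\crit$ and $W_i^-+W_j^+>\crit$ for $i,j\in\{1,2\}$, so that there are no pinch points. Then the welding of the two triangles has law
\[
c\int_0^\infty \LF_\bbH^{(\beta(W_1),\infty),(\beta(W_2),0),(\beta(W_3^+),1),(\beta(W_3^-),-x)}\times\sm_x\,dx .
\]
\end{theorem}

\subsection{Moduli and interfaces in arbitrary topology}\label{s:top}

Suppose that all corner weights of $G$ exceed $\crit$. Weight $\Wd(G)$ by $\prod_e\ell_e^2/2$, where $\ell_e$ is the quantum length of $e$, and sample two uniform points on each edge. Call the result $\Wd(G^\bullet)$. Let $\mathbf x$ be the positions of the new points on the sides of the triangles, each embedded as $(\bbH,\infty,0,1)$.

Every edge now has three parts. Weld all the outer parts first, in a fixed order, and then the middle parts. This gives Riemann surfaces $\Sigma_0,\dots,\Sigma_N$, where $\Sigma_0$ is the union of the triangles and $\Sigma_k=\Sigma_{k-1}/\tau_k$ for a homeomorphism $\tau_k$ between two boundary arcs. The data $(\mathbf x,\tau_1,\dots,\tau_N)$ are equivalent to $\xi$, so they determine the moduli and all interfaces.

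At each step, a neighborhood of the two arcs can be identified conformally, respecting weights, with a neighborhood of two arcs in one of three models $\Sigma^\circ$. We fix such identifications measurably. For each model, let $\sn$ be the law of the welding homeomorphism of the following curve.
\begin{enumerate}[(a)]
\item $\Sigma^\circ$ is a pair of triangles of weights $(W,2,2)$ and $(W',2,2)$. The curve is sampled from $\sm_x\,dx$.
\item $\Sigma^\circ$ is a triangle of weights $(W,2,2)$, and the arcs meet at the first corner. The curve $\eta$ is a radial $\SLE_\kappa(W-2)$ in $\bbD$ from $1$ to $0$ with force point $-1$, weighted by $|\psi_\eta'(-1)|^{-\sh(W)}$. Here $\psi_\eta:\bbD\setminus\eta\to\bbH$ sends $0$ to $\infty$ and the two sides of $1$ to $0,1$.
\item $\Sigma^\circ$ is the strip $\mathcal S=\bbR\times(0,\pi)$ with weight $4$ at $\pm\infty$. The curve $\eta$ is a whole-plane $\SLE_\kappa(2)$. The conformal map $\iota:(\mathcal S,-\infty,+\infty)\to(\mathbb C\setminus\eta,0,\infty)$ is sampled from Lebesgue measure on translations, restricted to $1\le|\iota(i\pi/2)|\le e$.
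\end{enumerate}
The Liouville field on $\Sigma^\circ/\tau$ is given its standard normalization in these embeddings.

Let $C$ be a union of analytic arcs orthogonal to the boundary, or an analytic loop, that cuts off the two arcs inside the common neighborhood. For $S\in\{\Sigma,\Sigma/\tau,\Sigma^\circ,\Sigma^\circ/\tau\}$, let $\lambda_S$ be the law of the trace on $C$ of the Liouville field on the components of $S$ that meet $C$. Set
\begin{equation}\label{e:R}
\mathcal R(\Sigma,\tau)=\frac{d\lambda_\Sigma}{d\lambda_{\Sigma^\circ}}\cdot\frac{d\lambda_{\Sigma^\circ/\tau}}{d\lambda_{\Sigma/\tau}}.
\end{equation}
This quantity involves only Gaussian fields. It is written with Fredholm determinants in~\eqref{e:det}.

\begin{theorem}\label{t:top}
The function~\eqref{e:R} does not depend on the value of the trace, and
\[
\Wd(G^\bullet)=c\,d\mathbf x\ \prod_{k=1}^N\mathcal R(\Sigma_{k-1},\tau_k)\,\sn_k(d\tau_k)\ \LF_{\Sigma_N}(d\phi),
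\]
where $\sn_k$ is the measure $\sn$ of the model used at step $k$.
\end{theorem}

\subsection{Perspectives and related work}\label{s:related}

\begin{itemize}
\item (Earlier weldings.) A general result on the field was announced in~\cite{ASY22} as future work of Ang and Yu; we know of no proof in the literature. Sun and Yu~\cite{SY23} treat several patterns in the disk. One is a fan of triangles satisfying $W_1+2=W_2+W_3$ between two two-pointed disks, and it is the closest predecessor of Theorem~\ref{t:two}. Ang and Yu~\cite{AY24} weld one such triangle to itself and identify the curve. Di, Holden, Tu and Yu~\cite{DHTY26} weld a triangle of specific weights into an annulus and compute the law of its modulus.
\item (Origin of the methods.) Identifying a Liouville field by resampling is due to~\cite{ARS22,ASY22}, and Proposition~\ref{p:unique} is a version for arbitrary covers. The change of weights comes from~\cite{AHS21}. The use of two flow lines in Section~\ref{s:pftwo} follows~\cite{ASY22,SY23}. Theorem~\ref{t:top} is in the spirit of Segal's axioms~\cite{GKRV21}. A related density for the welding homeomorphism of the SLE loop is computed in~\cite{BJ25}.
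\item (What remains open.) We do not treat boundary vertices of total weight $\crit$, which require the $Q^-$ insertion of~\cite{ASY22}; individual corners of that weight are allowed. Outside Theorem~\ref{t:two}, we describe $\sm_G$ only when all corner weights exceed $\crit$. We do not compute its marginal on moduli space in closed form.
\end{itemize}

\section{Liouville fields and welding: definitions and basic properties}

In Section~\ref{s:LF} we recall the Liouville field on a Riemann surface. In Section~\ref{s:delta} we make~\eqref{e:weld} precise, and in Section~\ref{s:inputs} we state the welding results that we use.

\subsection{Liouville fields on Riemann surfaces}\label{s:LF}

Let $\Sigma$ be a connected compact Riemann surface, possibly with boundary. Functions and metrics are called smooth if their even extensions to the double of $\Sigma$ are smooth. A field $\phi$ is given by distributions in charts, related by $\phi\mapsto\phi\circ f+Q\log|f'|$. For a smooth metric $g(z)|dz|^2$, the distribution $\varphi=\phi-\frac Q2\log g$ is globally defined.

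Let $h$ be the mean zero free boundary Gaussian free field (GFF) for $(f,f)_\nabla=\frac1{2\pi}\int|\nabla f|^2$, with covariance $G_\Sigma$. Given bulk insertions $(\alpha_i,z_i)$ and boundary insertions $(\beta_j,s_j)$, put
\[
J=\sum_i\alpha_i\delta_{z_i}+\frac12\sum_j\beta_j\delta_{s_j}-\frac Q{2\pi}K_g\,dA_g,\qquad u=\int G_\Sigma(\cdot,w)J(dw),
\]
where $K_g$ is the Gauss curvature. Then $\LF_\Sigma$ is the law of the field with $\varphi=h+u+\mathbf c$, where $\mathbf c$ is sampled from $e^{J(\Sigma)t}dt$; compare~\cite{GRV19}. For disconnected $\Sigma$ we take the product. Changing $g$ multiplies $\LF_\Sigma$ by a constant, so in~\eqref{e:main} any measurable normalization may be used. On $\bbH$ we use that of~\cite{ASY22}, for which an affine map $f$ of slope $r>0$ satisfies
\begin{equation}\label{e:cov}
f_*\LF_\bbH^{(\beta_0,\infty),(\beta_j,s_j)_j}=r^{\sum_j\Delta_{\beta_j}-\Delta_{\beta_0}}\,\LF_\bbH^{(\beta_0,\infty),(\beta_j,f(s_j))_j}.
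\end{equation}

A \emph{coordinate disk} $B$ is the image of $\bbD$, or of the half-disk $\bbD^+=\bbD\cap\overline\bbH$, under a chart that extends past the closure. We require that $\overline B$ contain no insertion except possibly at its center. Let $P_B$ be the law of the GFF on $B$ with zero boundary values on the circular part and free boundary values on $\partial\Sigma$.

A measure on fields is \emph{Gibbs in $B$} if under it $\phi=h_B+\phi^B$, where $(h_B,\phi^B)$ has a product law with $h_B\sim P_B$, and $\phi^B+a\log|z|$ is harmonic in $B$ with Neumann condition on $\partial\Sigma$. Here $a$ is the insertion at the center, or $0$. We call $\phi^B|_B$ the \emph{harmonic part}. It is determined by the field near the circular part of $\partial B$. Being Gibbs amounts to invariance under \emph{resampling in $B$}, which replaces $h_B$ by an independent copy.

By the Markov property of the GFF, $\LF_\Sigma$ is Gibbs in every coordinate disk. Apply this to slightly larger disks and use the Cameron--Martin theorem. It follows that the restrictions of $\phi$ to finitely many coordinate disks with disjoint closures have a joint law equivalent to that of independent GFFs with the same logarithmic singularities. We call this \emph{local equivalence}.

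\subsection{The welding measure}\label{s:delta}

A \emph{polygon} is defined like a quantum triangle, except that its core is a fixed disk with $n\ge2$ fixed corners, none of weight $\crit$. From now on the faces of a pattern may also be polygons or two-pointed disks.

A decoration is \emph{blind} if it is sampled from a nonzero $\sigma$-finite measure that depends on conformal structures and curves but not on the fields. It can be removed by weighting with a function of the decoration that has integral one. To \emph{mark} a bead is to choose it from counting measure, and to choose its embedding in $(\mathcal S,\pm\infty)$ from Lebesgue measure on translations. A thick two-pointed disk counts as one bead. Marking is blind, and we use two facts about it.
\begin{enumerate}[(M1)]
\item Marking $\Md(W)$ with $W>\crit$ gives $c\,\LF_{\mathcal S}$ with insertions $\beta(W)$ at $\pm\infty$. The same holds for the two-pointed quantum sphere of weight $W$ on the cylinder, with insertions $\alpha(W)$. See~\cite[Section 2 and Appendix B]{AHS21}.
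\item Marking $m$ beads of a thin disk of weight $W$ gives a constant times the product of $m$ Liouville fields on $\mathcal S$ and $m+1$ copies of $\Md(W)$. This follows from (M1) and the Mecke formula, because the Poisson process of beads runs for a Lebesgue distributed time.
\end{enumerate}

Cores and marked beads are called \emph{blocks}. A \emph{bump} is a nonnegative smooth function supported in a small half-disk of a block, away from its corners, and not identically zero on the boundary.

To define~\eqref{e:weld}, mark a bead in each two-pointed disk. Let $V$ be a finite-dimensional space of smooth functions on the blocks such that $(D_e)_e$ is a submersion on each orbit $\phi+V$. For instance, take disjointly supported bumps, and for each edge the difference of a bump on one side and a bump on the other. By the Cameron--Martin theorem, the product measure has a smooth positive conditional density on each orbit. The coarea formula defines its product with $\prod_e\delta(D_e)$ there, and integrating over the orbits gives a $\sigma$-finite measure.

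By Fubini's theorem this measure is unchanged when $V$ is enlarged, so it does not depend on $V$. Consequently, edges may be welded in any order, and welding commutes with adding and removing blind decorations. If no face is glued to itself, taking one bump on each side recovers the usual definition by disintegration over boundary lengths.

\subsection{Known welding results}\label{s:inputs}

Two-pointed disks of weights $W_1,\dots,W_k$ welded side by side form a \emph{stack}. Welded cyclically, they form a \emph{wheel}.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{AHS20}}]\label{t:AHS}
Let $W_1,\dots,W_k>0$ have sum $W$. The stack is $c\,\Md(W)$, decorated in each bead by an independent conformally invariant tuple of curves, each marginally a chordal $\SLE_\kappa(\rho_-;\rho_+)$. The wheel is a constant times the two-pointed quantum sphere of weight $W$, decorated by an independent conformally invariant tuple of curves. For $k=1$ the curve is a whole-plane $\SLE_\kappa(W-2)$.
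\end{theorem}

As usual for a conformal welding, these surfaces are topologically the quotients of the disks. The wheel with $k=1$ follows from $k=2$ by forgetting a curve, so it holds for our definition of self-welding.

\begin{theorem}[{\cite[Theorem 1.2]{ASY22}}]\label{t:ASY}
Let $W,W_1,W_2,W_3>0$. Welding $\Md(W)$ to $\QT(W_1,W_2,W_3)$ between the first two corners gives $c\,\QT(W+W_1,W+W_2,W_3)$ with an independent curve. In the core $(\bbH,\infty,0,1)$ the curve is $\SLE_\kappa(W-2;W_2-2,W_1-W_2)$ with force points $0^-;0^+,1$, weighted by $\psi_+'(1)^{\sh(W_3)-\sh(W_1-W_2+2)}$. In each bead of the $i$th arm, $i=1,2$, it is an independent $\SLE_\kappa(W-2;W_i-2)$.
\end{theorem}

In Sections~\ref{s:pftwo} and~\ref{s:pftop} we also use two standard operations on welding identities.
\begin{enumerate}[(O1)]
\item Sampling a boundary point $s$ from quantum length turns $\LF$ into $\LF^{(\gamma,s)}ds$~\cite{AHS21}. We call $s$ a \emph{typical point}; its weight is $2$. On one side of $\Md(W)$, $W>0$, this operation gives $c\,\QT(W,W,2)$~\cite[Section 6.5]{ASY22}.
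\item Let $s$ be a marked boundary point of the welded surface away from the interfaces. Let $\psi$ map the core containing $s$ conformally to the domain in which its Liouville field is defined. Changing the weight of $s$ from $W$ to $W'$ on both sides of the identity, where $W,W'>\crit$, multiplies the law of the curves by $|\psi'(s)|^{\sh(W')-\sh(W)}$. This is~\cite[Proposition 4.5]{AHS21} and~\cite[Proposition 6.3]{ASY22}. The proof is a Girsanov transform at $s$ and is unaffected by other insertions.
\end{enumerate}

\section{A Markovian characterization of the Liouville field}

In this section we show that the Gibbs property in the disks of any cover determines the field.

\begin{proposition}\label{p:unique}
Suppose coordinate disks $B_1,\dots,B_n$ cover $\Sigma$, and $\mu$ is a nonzero $\sigma$-finite measure that is Gibbs in each $B_i$. Then $\mu=c\,\LF_\Sigma$.
\end{proposition}

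\begin{proof}
We assume that $\Sigma$ is connected; otherwise replace constants by locally constant functions. Let $H$ be $H^1(\Sigma)$ modulo constants, with the Dirichlet norm. Let $H_i$ be the closure of the smooth functions compactly supported in $B_i$, and $R_i$ the orthogonal projection onto $H_i^\perp$. Thus $R_i$ replaces a function by its harmonic extension in $B_i$, and it also acts on $H^1(\Sigma)$. Fix a smooth partition of unity $(\chi_j)$ subordinate to the cover.

\emph{Step 1: $A=R_1\cdots R_n$ is Hilbert--Schmidt, and $\|A\|<1$ on $H$.}
Let $\chi,\chi'$ be smooth with disjoint supports. Near the support of $\chi'$, the function $R_i(\chi f)$ vanishes outside $B_i$ and is harmonic in $B_i$ with zero values on the circle. By reflection, each derivative of $\chi'R_i(\chi f)$ on $\overline B_i$ is bounded by a multiple of $\|f\|_{H^1}$. Hence $\chi'R_i\chi$ is Hilbert--Schmidt.

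It follows that $R_i\chi=\tilde\chi R_i\chi$ modulo Hilbert--Schmidt operators whenever $\tilde\chi=1$ near the support of $\chi$. Apply this to $R_n,\dots,R_{j+1}$ in turn, with cutoffs supported in $B_j$. Then $R_{j+1}\cdots R_n\chi_j$ is a Hilbert--Schmidt operator plus an operator with range in $H_j$. Since $R_jH_j=0$, the operator $A=\sum_jA\chi_j$ is Hilbert--Schmidt. If $\|Af\|=\|f\|$, then $R_if=f$ for all $i$, so $f$ is constant. By compactness, $\|A\|<1$.

\emph{Step 2: absolute continuity modulo constants.}
For smooth $f$ let $Y(f)=(\varphi-u,f)_\nabla$. If $f$ is supported in $B_i$ and has mean $\bar f$, then
\begin{equation}\label{e:Y}
Y(f)=(h_{B_i},f)_\nabla+J(\Sigma)\bar f .
\end{equation}
Represent elements of $H$ by mean zero functions and write $Y(f)=\sum_jY(\chi_jf)$. By~\eqref{e:Y}, $Y$ extends to a linear map on $H$ which is continuous in probability, for any probability measure equivalent to $\mu$. Let $(e_k)$ be the orthonormal basis of $H$ formed by Laplace eigenfunctions. Each $\chi_jA$ is Hilbert--Schmidt into $H_j$, so~\eqref{e:Y} gives $\sum_kY(Ae_k)^2<\infty$ almost everywhere.

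Now resample in $B_1,\dots,B_n$ successively. This preserves $\mu$ and replaces $Y(f)$ by
\[
Y(Af)+\ell(f)+Z(f).
\]
Here $\ell$ is a deterministic bounded functional, and $Z$ is an independent centered Gaussian process with $\operatorname{Var}Z(f)=\|f\|^2-\|Af\|^2$. By Step 1 and the Feldman--H\'ajek theorem, the law of $(Z(e_k))_k$ is equivalent to that of i.i.d.\ standard Gaussians. The other two terms shift it by an element of $\ell^2$. So the $\mu$-law of $\varphi$ modulo constants is absolutely continuous with respect to that of $h+u$.

\emph{Step 3: conclusion.}
If $f$ is smooth and supported in some $B_i$, the Cameron--Martin theorem shows that the image of $\mu$ under $\varphi\mapsto\varphi+f$ is
\[
\exp\Big((\varphi,f)_\nabla-\int f\,dJ-\tfrac12(f,f)_\nabla\Big)\,\mu .
\]
Composing the shifts by $\chi_jf$ extends this to all smooth $f$. The same formula holds for $\LF_\Sigma$. Taking $f$ constant and using Step 2, we get $\mu\ll\LF_\Sigma$. The density is invariant under shifts by constants and by multiples of each $e_k$. By Kolmogorov's zero-one law it is constant.
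\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We prove the locality principle in Section~\ref{s:patch}, construct the Riemann surface in Section~\ref{s:conf}, and identify the field in Section~\ref{s:gibbs}. Until the last paragraph of the section, all faces are polygons or two-pointed disks of weight different from $\crit$. We prove the theorem in this generality.

\subsection{Locality of conformal welding}\label{s:patch}

Mark finitely many beads, including one in each two-pointed disk. The part of a face between two consecutive blocks, or between a thin corner and the nearest block, is a \emph{chain}. By (M2), before welding the blocks and chains are independent Liouville fields and thin disks. In each block fix a countable family of coordinate half-disks that contains a neighborhood basis at each boundary point. A \emph{tile} is a closed subset of a face of one of three kinds:
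\begin{enumerate}[(T1)]
\item a half-disk of a block, not centered at a corner of the block;
\item a chain between two blocks, possibly with a half-disk of one of them centered at the point of attachment;
\item a half-disk centered at a thick corner of the face, or a chain ending at a thin corner.
\end{enumerate}
A tile meets the sides of its face in one or two arcs, its \emph{flanks}. Ordinary boundary points, cut points and corners of a face have arbitrarily small neighborhoods that are tiles of kinds (T1), (T2) and (T3) respectively. Finitely many given points lie in the interiors of disjoint tiles for a set of markings of positive measure.

Fix disjoint tiles and a set of \emph{seams}. A seam is a pair of flanks on the two sides of an edge. We require that the seams of an edge occur in the same order on both sides. We also require that a seam either has no flank of kind (T3), or is \emph{rooted}, meaning that both flanks contain the same endpoint of the edge. There are countably many ways to make these choices.

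Orient each edge. If the flanks of a seam occupy the length intervals $[s_+,t_+]$ and $[s_-,t_-]$, its \emph{offsets} are $a=s_+-s_-$ and $a'=t_+-t_-$. A flank is \emph{loose} if it lies on an edge but belongs to no seam.

The \emph{patch} $z$ consists of the tiles with their fields, and the offset $a$ of each unrooted seam. Its \emph{boundary data} $b(z)$ consist of the harmonic parts in the half-disks, all offsets, and the lengths of the loose flanks. Let $\Pi$ be the product of the following measures:
\begin{itemize}
\item for each half-disk with insertion $\beta$, the law of $(h-\beta\log|\cdot|)|_{\bbD^+}$ with $h\sim P_{2\bbD^+}$;
\item for each chain of weight $W$, the measure $\Md(W)$;
\item for each unrooted seam, Lebesgue measure $da$.
\end{itemize}
The measure $\Pi$ depends only on the \emph{shape} of the patch, meaning the kinds and weights of its tiles and the arrangement of its seams. It does not depend on $G$.

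\begin{lemma}[Locality]\label{l:local}
A marked sample of $\Wd(G)$ can be encoded by a pair $(z,\omega)$ with law
\[
\Pi(dz)\,N(b(z),d\omega),
\]
where $N(b,\cdot)$ is $\sigma$-finite and nonzero. The variable $\omega$ is determined by the harmonic parts and the fields outside the tiles. Conversely, these fields are determined by $(b(z),\omega)$.
\end{lemma}

\begin{proof}
Removing the seams from the two sides of an edge leaves pairs of corresponding arcs, which we call gaps. Each gap contains a boundary arc of a block outside all tiles. For the $j$th pair of gaps, let $g_j$ be a bump in the gap on the $+$ side minus a bump in the gap on the $-$ side. Choose the supports disjoint from each other and from the tiles.

Before welding, the Markov property splits the faces into three independent parts:
\begin{itemize}
\item the zero boundary fields in the half-disks of the tiles, and the chains of the tiles;
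\item the function $\sum_jt_jg_j$, where the $t_j$ are independent Gaussians;
\item the remainder $\omega$, which includes the harmonic parts $\mathfrak h$.
\end{itemize}
By local equivalence, the law of $\omega$ is $p(d\mathfrak h)\,O(\mathfrak h,d\omega)$. Here $p$ is the probability law of $\mathfrak h$ in the definition of $\Pi$, and $O(\mathfrak h,\cdot)$ is $\sigma$-finite and nonzero.

Let $u_j$ be the difference of the lengths of the $j$th pair of gaps. With everything else fixed, $t_j\mapsto u_j$ is an increasing diffeomorphism of $\bbR$, which depends only on $\omega$ and the lengths of the loose flanks. So $u=(u_j)$ has a smooth positive conditional density $q$ depending only on these data.

Each $u_j$ is the offset $a$ of the next seam minus the offset $a'$ of the previous one. Here the offset is $0$ at the start of the edge and $D_e$ at its end. For fixed tiles, $u$ is therefore related to the pair consisting of $(D_e)_e$ and the offsets $a$ of the unrooted seams by an affine bijection of Jacobian $\pm1$. Multiplying by $\prod_e\delta(D_e)$ replaces $q(u)\,du$ by $q(u)\prod da$, with $u$ now a function of $b(z)$. The lemma holds with $N=qO$.
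\end{proof}

In particular, a property of patches of a given shape holds almost everywhere in one pattern if and only if it does in any other pattern in which that shape occurs.

\subsection{The conformal structure}\label{s:conf}

An ordinary boundary point of a face lies on one side, and a cut point lies on two. Corners are identified only with corners. So the preimage of a point of $\Gamma$ other than a vertex is a path or a cycle of successively identified points. Only the ends of a path can be ordinary points.

\begin{lemma}\label{l:classes}
Almost everywhere, every such preimage is a finite path whose cut points have total weight less than $\crit$.
\end{lemma}

\begin{proof}
Suppose that distinct cut points $p_1,\dots,p_k$, of weights $W_1,\dots,W_k$, are successively identified. Surround them by disjoint tiles joined by $k-1$ seams. The same shape occurs in the stack of weights $W_1,\dots,W_k$, where such an identification produces a cut point of $\Md(\sum W_i)$ by Theorem~\ref{t:AHS}. If $\sum W_i\ge\crit$, this is impossible. By Lemma~\ref{l:local} the event is $\Pi$-null, and hence null under $\Wd(G)$. This also excludes infinite paths.

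For a cycle of $k$ cut points, use $k$ tiles and $k$ seams. Let $E_i\subset\bbR^2$ be the set of positions $(l,r)$ of the cut points of the $i$th tile along its two flanks. The coordinates increase together, and the beads carry all the length. So $(l,r)\mapsto l+r$ is a bi-Lipschitz map from $E_i$ onto a Lebesgue null set. The vectors of offsets that produce a cycle form an affine image of $\prod_iE_i$ in $\bbR^k$. This is a Lipschitz image of a null subset of $\bbR^k$, so it is null. Thus cycles are $\Pi$-null.
\end{proof}

The preimages have bounded size, so the equivalence relation is closed and $X$ is compact Hausdorff. To each $p\in\Gamma$ we now associate a patch with no loose flanks, and a \emph{reference pattern} containing the same shape, again with no loose flanks.
\begin{itemize}
\item If $p$ is not a vertex, take a tile around each preimage and a seam for each identification. If the cut points have weights $W_1,\dots,W_k$, the reference is the stack of weights $(2,W_1,\dots,W_k,2)$. The weight $2$ is omitted at an end where the path reaches a free side.
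\item If $p$ is a vertex, take a tile at each of its corners, joined by rooted seams. The reference is the wheel with these corner weights if $p$ is interior, and the stack otherwise.
\end{itemize}
By Lemma~\ref{l:classes} and the hypothesis of the theorem, no reference stack has total weight $\crit$.

Glue the tiles along the seams only. Delete the images of the frontiers of the tiles in their faces, and the images of the unmatched parts of the seams. The remaining set $U$ contains $p$ and is determined by $z$. No further identification involves its points. Hence $U$ is an open subset of the welded space for every sample, of any pattern, that has the patch $z$. By Lemma~\ref{l:local}, almost every $z$ occurs in the reference. So $U$ inherits a conformal structure and a field from Theorem~\ref{t:AHS}.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We first show that these charts are compatible. Near an interior point that is not a vertex, $\Gamma$ lies in a finite union of chordal $\SLE_\kappa(\rho_-;\rho_+)$ curves. Away from the boundary, these are locally conformal images of curves absolutely continuous with respect to $\SLE_\kappa$. By~\cite{RS05}, $\SLE_\kappa$ has dimension less than $2$ and lies on the boundary of a H\"older domain. By~\cite{JS00} it is therefore removable for continuous $W^{1,2}$ functions.

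This removability is local and stable under finite unions. A homeomorphism that is conformal off $\Gamma$ has locally finite Dirichlet energy there, so it is conformal across $\Gamma$. Vertices are isolated, hence removable, and the boundary is handled by Schwarz reflection. This proves compatibility and uniqueness of the conformal structure.

The fields of two charts lie in $H^{-s}_{\rm loc}$ for all $s>0$ and agree off a closed set of dimension less than $2$. Hence they agree, and define $\phi$. The same arguments show that the conformal structure and the field on $U$ are functions of $z$.

If the reference is a wheel or a thick stack, then $U$ is a surface without pinch points. If it is a thin stack, the pinch points in $U$ are its cut points. Two beads of a thin disk never touch. So a small neighborhood of a pinch point consists of entire beads, which are too small to contain a core, and at most one end of a larger bead. Thus $\Sigma$ is empty or a half-disk near a pinch point. Similarly it avoids a neighborhood of each boundary vertex with $W_v<\crit$. By compactness, $\Sigma$ is a compact surface with finitely many pinch points.

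Finally, each face is obtained from a closed disk by collapsing one chord for each cut point. Gluing these disks gives a map $S_G\to X$ whose fibers are points or arcs, by Lemma~\ref{l:classes}. It is a homology isomorphism by the Vietoris--Begle theorem. If there are no pinch points, it is also a bijection between the boundaries, so $X$ is homeomorphic to $S_G$.
\end{proof}

\subsection{The law of the field}\label{s:gibbs}

Take a patch as in Section~\ref{s:conf}. Cut $U$ at its pinch points and discard the entire beads. In the remaining pieces, sample a coordinate disk $B$ with $\overline B\subset U$ from a measure $\pi_z$ that depends only on their conformal structure and marked points. To be specific, we use hyperbolic disks in the pieces, or in their doubles if they have boundary. The radius is sampled from Lebesgue measure. The center is sampled from the sum of area, boundary length, and counting measure on the marked points.

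\begin{lemma}\label{l:gibbs}
The measure $\Wd(G)$, decorated by the marking and by $B$, is invariant under resampling in $B$.
\end{lemma}

\begin{proof}
Consider first the reference pattern. Embed the welded sphere, or the bead of the welded disk that contains $B$, as in (M1). By Theorem~\ref{t:AHS}, (M1) and (M2), its field is a Liouville field independent of the curves and of the other beads. The marking and $B$ are blind, so the field is Gibbs in $B$. The insertions are those listed in Theorem~\ref{t:main}. To remove the embedding, restrict to the event that the maximum of the real part on the circular boundary of $B$ lies in $[0,1]$. This event does not involve the field, and it has measure one among the translates. So the lemma holds for the reference.

Resampling changes the field only inside the tiles and away from their frontiers. It therefore preserves the harmonic parts and $\omega$. It preserves the offsets, which are signed lengths of arcs disjoint from $\overline B$. The resampled reference is again a welding by quantum length, so the new lengths identify the same pairs of points along the seams.

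Resampling thus defines a Markov kernel $K$ on pairs $(z,B)$ that preserves $b(z)$, the identifications, and the conformal structure of $U$. Acting trivially on $\omega$, it leaves invariant the measure
\[
\Pi(dz)\,\pi_z(dB)\,N_{\rm ref}(b(z),d\omega).
\]
Choose $w(b,\omega)\ge0$ with $\int w(b,\omega)N_{\rm ref}(b,d\omega)=1$. Since $w$ is unchanged by $K$, we may weight by $w$ and integrate out $\omega$. This shows that $\Pi(dz)\pi_z(dB)$ is invariant.

Hence $\Pi(dz)\pi_z(dB)N(b(z),d\omega)$ is invariant, where $N$ is the kernel for $G$. In $G$, applying $K$ leaves the fields outside the tiles, the offsets, and the identifications along the seams unchanged. So it leaves $X$ and its conformal structure unchanged, and it acts on the field by resampling in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Uniformize each component of $\Sigma$, normalizing at a fixed interior point and direction of one of its cores. This embeds $\Sigma$ as a function of $\xi$. Disintegrating an equivalent probability measure, we write $\Wd(G)=\mathsf p(d\xi)\mu_\xi(d\phi)$, where $\mathsf p$ is a probability measure and each $\mu_\xi$ is $\sigma$-finite and nonzero.

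The measure from which the marking and $B$ are sampled depends only on $\xi$. By Lemma~\ref{l:gibbs}, for almost every $\xi$ the measure $\mu_\xi$ is Gibbs in almost every such $B\subset\Sigma$. Every point of $\Gamma\cap\Sigma$ belongs to $B$ for a set of choices of positive measure. A point of $\Sigma\setminus\Gamma$ is interior to a core or a bead. There the Gibbs property follows directly from that of the block, since no boundary length is affected.

By compactness, finitely many disks in which $\mu_\xi$ is Gibbs cover $\Sigma$. Proposition~\ref{p:unique} gives $\mu_\xi=c(\xi)\LF_\Sigma$, and we set $\sm_G=c(\xi)\mathsf p(d\xi)$.

It remains to allow corners of weight $\crit$. By Theorem~\ref{t:ASY}, a blind curve cuts a two-pointed disk of small generic weight off a side adjacent to such a corner. Finitely many cuts give a pattern without such corners. They do not change $X$, the body, or the weights of vertices and pinch points. We apply the theorem to the new pattern and remove the blind curves.
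\end{proof}

\section{Proof of Theorem~\ref{t:two}}\label{s:pftwo}

We build the right triangle from two two-pointed disks. We will use the identity
\begin{equation}\label{e:h}
\sh(W+\rho)-\sh(W)-\sh(\rho+2)=\frac{\rho(W-2)}{2\kappa}.
\end{equation}
By (O2) we may assume $W_3^+=2+\rho_+$, so that $a_+=0$.

\emph{Step 1: $\rho_+=0$.}
Weld $\Md(W_2^+)$ to the right of the left triangle by the mirror image of Theorem~\ref{t:ASY}, placing the third corner at $-1$. Add a typical point $y>0$. By (O1) this gives the desired welding. Now rescale by $x=1/y$. We have $|dy|=x^{-2}dx$, and the conformal derivative contributes a factor $x^{a_-}$. Together with~\eqref{e:cov}, the total power of $x$ is $\sh(W_1)-\sh(W_2)-\sh(\rho_-+2)$. Since $W_1=W_2+\rho_-$, the claim follows from~\eqref{e:h}.

\emph{Step 2: $\rho_+>0$.}
By Theorem~\ref{t:ASY}, welding $\Md(\rho_+)$ to $\QT(W_2^+,W_2^+,2)$ between its first and third corners gives $c\,\QT(W_1^+,W_2^+,2+\rho_+)$. The interface $\zeta$ is sampled from a probability measure. So it suffices to weld $\Md(\rho_+)$ along $(1,\infty)$ to the surface of Step 1, and then to forget $\zeta$.

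Put $W'=W_2+\rho_-=W_1^-+W_2^+>\crit$. Start with the triangle having weights $W',W',2$ at $\infty,0,1$, and weld $\Md(\rho_+)$ along $(1,\infty)$. By Theorem~\ref{t:ASY}, the law $\bbP_0$ of $\zeta$ is $\SLE_\kappa(W'-2;\rho_+-2)$ from $1$ to $\infty$ with force points $0;1^+$. Let $\psi$ map the domain to the left of $\zeta$ onto $\bbH$, fixing $0,1,\infty$.

Add a typical point $-x<0$. By (O2), changing the weights at $0$ and $-x$ to $W_2$ and $W_3^-$ weights $\bbP_0$ by
\[
\psi'(0)^{\sh(W_2)-\sh(W')}\,\psi'(-x)^{\sh(W_3^-)}.
\]
The left face now carries the four-pointed field of Step 1, with Lebesgue measure on $y=-\psi(-x)$. Decorate it with the measure $\sm_y$ of Step 1, and let $\eta$ be the preimage of that curve under $\psi$. By the chain rule, the total weight is $M_\infty\,\psi_-'(-x)^{a_-}$, where
\[
M_\infty=\psi'(0)^{\sh(W_2)-\sh(W')}\,\psi'(-x)^{\sh(\rho_-+2)}\,|\psi(-x)|^{\frac{\rho_-(W_2-2)}{2\kappa}}.
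\]

Let $\bbP_x$ be the law of $\SLE_\kappa(W_2-2,\rho_-;\rho_+-2)$ from $1$ to $\infty$ with force points $0,-x;1^+$. Let $g_t$ be the Loewner maps, $U_t$ the driving function, and $V_t$ the right force point. By~\cite{SW05}, up to localizing stopping times, $\bbP_x$ is $\bbP_0$ weighted by $M_t/M_0$, where
\begin{align*}
M_t={}&g_t'(0)^{\sh(W_2)-\sh(W')}\,g_t'(-x)^{\sh(\rho_-+2)}\,\big(g_t(0)-g_t(-x)\big)^{\frac{\rho_-(W_2-2)}{2\kappa}}\\
&\times\Big(\frac{U_t-g_t(-x)}{U_t-g_t(0)}\Big)^{\frac{\rho_-}{\kappa}}\Big(\frac{V_t-g_t(-x)}{V_t-g_t(0)}\Big)^{\frac{\rho_-(\rho_+-2)}{2\kappa}}.
\end{align*}
Since $W_2,W'>\crit$, under both measures $\zeta$ is transient and avoids $(-\infty,1)$~\cite{MS16}. By~\eqref{e:h}, $M_t$ is invariant under affine changes of $g_t$. Normalize $g_t$ to fix $0$ and $1^-$. By Carath\'eodory convergence it then tends to $\psi$ near $(-\infty,1)$, while $U_t$ and $V_t$ tend to $\infty$. Hence $M_t\to M_\infty\in(0,\infty)$ under both measures, and
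\[
M_\infty\,\bbP_0=M_0\,\bbP_x=x^{\frac{\rho_-(W_2-2)}{2\kappa}}(1+x)^{\frac{\rho_-\rho_+}{2\kappa}}\,\bbP_x .
\]

It remains to find the marginal law of $\eta$ when $\zeta\sim\bbP_x$ and, given $\zeta$, the curve $\eta$ is an $\SLE_\kappa(W_2^--2,\rho_-;W_2^+-2)$ to its left. Take a Dirichlet GFF whose boundary values on $(-\infty,-x)$, $(-x,0)$, $(0,1)$ and $(1,\infty)$ are $\pi/\gamma$ times
\[
1-W_1^-,\qquad 1-W_2^-,\qquad W_2^+-1,\qquad W_1^+-1 .
\]
Consider its flow line from $0$ of angle $0$, and its flow line from $1$ of angle $-\pi W_2^+/(2-\frac\kappa2)$. By the description of conditional laws of flow lines in~\cite[Sections 6 and 7]{MS16}, this pair has the law of $(\eta,\zeta)$. So $\eta$ is marginally an $\SLE_\kappa(W_2^--2,\rho_-;W_2^+-2,\rho_+)$, and we obtain $\sm_x$. \qed

\section{The interface law in arbitrary topology}\label{s:pftop}

We identify the three model weldings in Section~\ref{s:models}, and prove Theorem~\ref{t:top} in Section~\ref{s:surgery}.

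\subsection{The three models}\label{s:models}

\begin{lemma}\label{l:models}
In each of the cases (a), (b), (c) of Section~\ref{s:top}, with $W,W'>\crit$, the welding of $\LF_{\Sigma^\circ}$ is $c\,\sn(d\tau)\,\LF_{\Sigma^\circ/\tau}$.
\end{lemma}

\begin{proof}
Case (a) is Theorem~\ref{t:two}. For (c), apply Theorem~\ref{t:AHS} to the wheel with one disk of weight $4$, and embed both the disk and the sphere as in (M1). The restriction on $\iota$ selects a set of embeddings of the sphere of fixed finite measure, which proves the claim.

In case (b), Theorem~\ref{t:main} shows that the welding is $\LF_\bbD\times\sm(d\eta)$ for some measure $\sm$ on curves from $1$ to $0$. Add a typical point $z\in\partial\bbD$ and change its weight to $W$. By (O1) and (O2), with $\beta=\beta(W)$, the measure
\begin{equation}\label{e:rad}
|dz|\ \LF_\bbD^{(\beta,z)}(d\phi)\ |\psi_\eta'(z)|^{\sh(W)}\,\sm(d\eta)
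\end{equation}
is the welding of the two unbounded sides of $\int_0^1\LF_\bbH^{(\beta,\infty),(\gamma,0),(\beta,y),(\gamma,1)}dy$, up to a constant. By~\eqref{e:cov} with $y=s/(1+s)$, this quadrilateral is $\int_0^\infty\LF_\bbH^{(\beta,\infty),(\gamma,-s),(\beta,0),(\gamma,1)}ds$. That is a constant times $\Md(W)$ with a typical point on each side.

Welding the other two sides as well therefore gives the wheel with one disk of weight $W$, with a typical point on its interface. The interface is a simple whole-plane $\SLE_\kappa(W-2)$ independent of the field. By symmetry we may run it towards our interior vertex. Given the field, its quantum length is an adapted process. So given the field and the curve up to the typical point, the rest of the curve is a radial $\SLE_\kappa(W-2)$ with force point at the starting point of the whole curve.

In the coordinates of~\eqref{e:rad} this is the law $\bbP_z$ of radial $\SLE_\kappa(W-2)$ with force point $z$. The second welding only replaces $\LF_\bbD^{(\beta,z)}$ in~\eqref{e:rad} by another nonzero $\sigma$-finite measure on fields. Hence $\sm$ is proportional to $|\psi_\eta'(z)|^{-\sh(W)}\bbP_z$ for almost every $z$.

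We finally pass to $z=-1$. By~\cite{SW05}, with radial Loewner maps $g_t$ and driving function $U_t$, the density of $\bbP_z$ with respect to $\bbP_{-1}$ up to time $t$ is a constant times
\[
\Big|\frac{g_t'(z)}{g_t'(-1)}\Big|^{\sh(W)}\,\Big|\frac{g_t(z)-U_t}{g_t(-1)-U_t}\Big|^{\frac{W-2}{\kappa}}.
\]
Let $F_t:\bbD\setminus\eta[0,t]\to\bbH$ send the tip to $\infty$ and the two sides of $1$ to $0,1$. It is an affine function of $1/(g_t-U_t)$. So the display equals $|F_t'(z)/F_t'(-1)|^{\sh(W)}$ times a power of $|F_t(z)-F_t(0)|/|F_t(-1)-F_t(0)|$. Under both measures $\eta$ is simple and tends to $0$~\cite{MS17}. Thus $F_t\to\psi_\eta$ near $\partial\bbD\setminus\{1\}$ and $F_t(0)\to\infty$. It follows that $d\bbP_z/d\bbP_{-1}$ is a constant times $|\psi_\eta'(z)/\psi_\eta'(-1)|^{\sh(W)}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:top}}\label{s:surgery}

Sampling two points on each welded edge is the same as sampling two typical points on each of its sides and matching the three pairs of lengths. By (O1), $\Wd(G^\bullet)$ is thus obtained from $c\,d\mathbf x\,\LF_{\Sigma_0}$ by $N$ successive weldings.

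When an outer part is welded, each of its two arcs has an endpoint of weight $2$ at which nothing has yet been glued. The other two endpoints are either distinct, which is case (a), or equal, which is case (b). After all outer parts are welded, the two arcs of a middle part form a boundary circle with two points of weight $4$. This is case (c). In each case, a real-analytic identification of the boundary arcs with those of the model extends conformally to a neighborhood.

Consider one step, and write $\Sigma=\Sigma_{k-1}$. Apply Theorem~\ref{t:main}, for polygons, before and after this step. For almost every value of $(\mathbf x,\tau_1,\dots,\tau_{k-1})$, the welding of $\LF_\Sigma$ has the form $\sn_\Sigma(d\tau)\LF_{\Sigma/\tau}$ for some measure $\sn_\Sigma$. We must show that $\sn_\Sigma=c\,\mathcal R\,\sn$.

Given the trace $\omega$ on $C$, the field in the region cut off by $C$ has the same conditional law under $\LF_\Sigma$ and $\LF_{\Sigma^\circ}$, by the Markov property. Choose the bumps that define $\delta(D_e)$ in this region. Welding the conditional law then gives a kernel $k(\omega,d\tau)$ which is the same for the two surfaces. Computing the joint law of $(\omega,\tau)$ in two ways, and using Lemma~\ref{l:models}, we get
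\begin{align*}
\lambda_\Sigma(d\omega)\,k(\omega,d\tau)&=\sn_\Sigma(d\tau)\,\lambda_{\Sigma/\tau}(d\omega),\\
\lambda_{\Sigma^\circ}(d\omega)\,k(\omega,d\tau)&=c\,\sn(d\tau)\,\lambda_{\Sigma^\circ/\tau}(d\omega).
\end{align*}
The four measures $\lambda_S$ are $\sigma$-finite, and mutually absolutely continuous by local equivalence. Dividing the two identities shows that $\mathcal R$ does not depend on $\omega$ and that $\sn_\Sigma=c\,\mathcal R\,\sn$. The constant depends only on the model, so induction on $k$ proves the theorem. \qed

\medskip
To evaluate $\mathcal R$, weight each $\lambda_S$ by $\exp(-\frac12\sum_j\bar\omega_j^2)$, where the $\bar\omega_j$ are the means of $\omega$ over the components of $C$. The result is a finite constant $n_S$ times a Gaussian law, with smooth mean $m_S$ and inverse covariance $\Lambda_S$. Up to a common finite rank term, $2\pi\Lambda_S$ is the sum of the Dirichlet-to-Neumann operators of the two sides of $C$. The surfaces agree near $C$, so the operators $\Lambda_S$ differ by smoothing operators and the densities in~\eqref{e:R} are continuous. Evaluating them at $\omega=0$ gives
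\begin{equation}\label{e:det}
\mathcal R(\Sigma,\tau)=\frac{z_\Sigma\,z_{\Sigma^\circ/\tau}}{z_{\Sigma^\circ}\,z_{\Sigma/\tau}}\,
\det\big(\Lambda_\Sigma\Lambda_{\Sigma^\circ}^{-1}\big)^{\frac12}\det\big(\Lambda_{\Sigma^\circ/\tau}\Lambda_{\Sigma/\tau}^{-1}\big)^{\frac12},
\qquad z_S=n_S\,e^{-\frac12\langle m_S,\Lambda_Sm_S\rangle}.
\end{equation}

\end{document}
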